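\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{art}[thm]{}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textit{(\roman*)}}

\def\P{{\mathbb P}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\an{{\rm an}}
\newcommand{\metr}{{\|\hspace{1ex}\|}}
\newcommand{\Fcal}{{\mathscr F}}
\newcommand{\Hcal}{{\mathscr H}}
\newcommand{\Lcal}{{\mathscr L}}
\newcommand{\Ocal}{{\mathscr O}}
\newcommand{\Ucal}{{\mathscr U}}
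\newcommand{\bu}{{\mathbf u}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}

\title[Tilting of pluripotential theory]{Tilting of non-archimedean pluripotential theory and approximation of algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an algebraically closed non-archimedean field of mixed characteristic with tilt $K^\flat$. We construct a canonical correspondence between the pluripotential theories of a toric variety over $K$ and over $K^\flat$. It needs no invariance under the torus, and it respects Bedford--Taylor products and Monge--Amp\`ere equations. We then show that the tilt of an arbitrary subvariety of projective space is a limit, in the sense of currents, of algebraic cycles in characteristic $p$, and conversely. It follows that, up to closure, the local heights of polarized varieties and the tropicalizations of effective cycles are the same over the two fields.
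\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Pluripotential theory on Berkovich spaces is formulated in the same way over all non-archimedean fields, but its deeper results have been approached one characteristic at a time. In residue characteristic zero, Boucksom, Favre and Jonsson \cite{BFJ} solved the Monge--Amp\`ere equation with the help of multiplier ideals, and Wu \cite{Wu} recently proved the underlying envelope property for geometrically unibranch varieties over discretely or trivially valued fields. Gubler, Jell, K\"unnemann and Martin \cite{GJKM} used test ideals in characteristic $p$, and Fang, Gubler and K\"unnemann \cite{FGK} used their analogues in mixed characteristic. Both papers assume resolution of singularities.

One may ask instead for a direct comparison between different ground fields. Burgos Gil, Gubler, Jell and K\"unnemann \cite{BGJK} found one for toric varieties and totally degenerate abelian varieties. They showed that plurisubharmonic (psh) functions which are invariant under the compact torus, together with their Monge--Amp\`ere measures, depend only on the tropicalization. Such functions are determined by their values on a single skeleton, so the comparison does not reach general psh functions or the geometry of subvarieties.

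In this paper, we compare mixed characteristic with characteristic $p$ without any torus symmetry. The place of tropicalization is taken by Scholze's tilting map \cite{Sch12}. Throughout, $K$ is a complete algebraically closed extension of $\Q_p$ and $F\coloneqq K^\flat$ is its tilt. For $K=\mathbb C_p$, the field $F$ is the completed algebraic closure of $\mathbb F_p(\!(t)\!)$.

\subsection{Toric varieties}
Let $X$ be a projective toric variety of dimension $n$. There is a continuous map
\[
\pi\colon X_F^\an\longrightarrow X_K^\an
\]
which commutes with tropicalization and which is the quotient by an action of the group $G\simeq \Z_p^n$. Neither $\pi$ nor the action of $G$ is analytic. A Radon measure $\mu$ on $X_K^\an$ is the image of a unique $G$-invariant Radon measure $\mu^\flat$. For us, a psh function is locally a uniform limit of functions $\max_i\lambda_i\log|f_i|$, see Definition \ref{def psh}. Forms and currents are those of Chambert-Loir and Ducros \cite{CLD}.

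\begin{theointro}\label{thm A}
Let $U$ be any open subset of $X_K^\an$ and let $L$ be an ample toric line bundle on $X$.
\begin{enumerate}
\item The map $u\mapsto u\circ\pi$ identifies the psh functions on $U$ with the $G$-invariant psh functions on $\pi^{-1}(U)$. It also identifies the continuous semipositive metrics on $L_K$ with the $G$-invariant ones on $L_F$.
\item Smooth forms have a canonical pull-back $\pi^*$, which preserves integrals. For psh functions $u_1,\dots,u_q$ on $U$, we have
\[
\pi_*\bigl(d'd''(u_1\circ\pi)\wedge\dots\wedge d'd''(u_q\circ\pi)\bigr)=d'd''u_1\wedge\dots\wedge d'd''u_q,
\]
and the product on $\pi^{-1}(U)$ is $G$-invariant.
\item The equation $c_1(L_K,\metr)^{\wedge n}=\mu$ has a continuous semipositive solution if and only if $c_1(L_F,\metr)^{\wedge n}=\mu^\flat$ has one. The solutions correspond under \textit{(i)}.
\end{enumerate}
\end{theointro}

For torus invariant functions, this is the comparison between $K$ and $F$ which results from \cite{BGJK}. Corollary \ref{abelian} gives a version for totally degenerate abelian varieties. Part \textit{(i)} comes from Scholze's approximation lemma. Part \textit{(ii)} needs a further argument, because $\pi$ rescales the integral structures of different skeleta by different powers of $p$. We obtain it from a formula for local heights in terms of resultants.

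\subsection{Algebraic cycles}
Let $Z\subset \P^N_K$ be a closed subvariety of dimension $n\geq1$. The set $\pi^{-1}(Z^\an)$ is in general far from algebraic. If $Z$ is a set-theoretic complete intersection, then Scholze found an $n$-dimensional subvariety of $\P^N_F$ in every neighbourhood of this set, and he deduced the weight-monodromy conjecture for smooth such $Z$ \cite[Corollary 8.8, Theorem 9.6]{Sch12}. The problem of approximating arbitrary subvarieties is raised by this work, see \cite{Sch13}. Approximating the equations one at a time does not work, since the new equations may have no common zero.

The set $\pi^{-1}(Z^\an)$ carries a canonical closed positive current $\delta_Z^\flat$ with $\pi_*\delta_Z^\flat=\delta_Z$, see \ref{tilt of cycle}. Our main result solves the approximation problem for this current, with no hypothesis on $Z$.

\begin{theointro}\label{thm B}
\leavevmode
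\begin{enumerate}
\item For every closed subvariety $Z\subset\P^N_K$ of dimension $n\geq 1$, the current $\delta_Z^\flat$ is a weak limit of currents of integration over effective $\Q$-cycles on $\P^N_F$.
\item For every closed subvariety $Z'\subset\P^N_F$ of dimension $n\geq 1$, the current $\pi_*\delta_{Z'}$ is a weak limit of currents of integration over effective $\Q$-cycles on $\P^N_K$.
\end{enumerate}
\end{theointro}

The convergence takes place on the whole projective space, so the degrees converge as well. The idea of the proof is the following. The image of a hypersurface under a morphism given by polynomials has no relations among its defining coefficients, and hence it can be moved from one characteristic to the other. Every variety is birational to a hypersurface, but the inverse of the projection has base points, and removing them raises the degree. This excess comes from a conductor or a discriminant, and it becomes negligible after extracting $p$-power roots. In characteristic $p$, this is the familiar mechanism of test elements in tight closure \cite{HH}. In mixed characteristic, it is the mechanism of Andr\'e's perfectoid Abhyankar lemma \cite{And}, which we use through the perfectoidization of Bhatt and Scholze \cite{BS}.

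\subsection{Local heights and tropicalizations}
The proof of Theorem \ref{thm B} gives a transfer principle for all projective varieties, whose statement involves neither toric varieties nor the map $\pi$. Let $Z$ be a projective variety of dimension $n\geq1$ over $k\in\{K,F\}$, and let $\metr_0,\dots,\metr_r$ be continuous semipositive metrics on an ample $\Q$-line bundle $L$. Write $\omega_i\coloneqq c_1(L,\metr_i)$. For $I=(i_0,\dots,i_n)\in\{0,\dots,r\}^{n+1}$, the \emph{normalized local height} relative to $\metr_0$ is
\[
h_I\coloneqq\frac1{\deg_L(Z)}\sum_{j=0}^n\int_{Z^\an}\log\frac{\metr_0}{\metr_{i_j}}\;\omega_{i_0}\wedge\dots\wedge\omega_{i_{j-1}}\wedge\omega_0^{n-j}.
\]
Let $\Hcal_{n,r}(k)$ be the closure of the set of all vectors $(h_I)_I$ obtained in this way.

\begin{theointro}\label{thm C}
\leavevmode
\begin{enumerate}
\item We have $\Hcal_{n,r}(K)=\Hcal_{n,r}(F)$ for all $n\geq 1$ and all $r$.
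\item The weakly closed convex cone of Lagerberg currents on tropical projective space generated by the tropicalizations $\trop_*\delta_Z$ of the $n$-dimensional subvarieties $Z\subset\P^N_k$ is the same for $k=K$ and for $k=F$.
\end{enumerate}
\end{theointro}

Thus a closed condition on these local heights holds for all polarized varieties over $K$ if and only if it holds for all polarized varieties over $F$. Example \ref{Fano} shows that the closure in \textit{(ii)} is necessary.

Two limitations should be stated. Theorem \ref{thm A} transfers solutions of the Monge--Amp\`ere equation but does not construct them. Theorem \ref{thm B} allows a part of small mass of the approximating cycles to lie far from $\pi^{-1}(Z^\an)$. It is therefore weaker than approximation inside a neighbourhood, and it does not prove the weight-monodromy conjecture.

\subsection{Notation and conventions}
The letter $k$ stands for $K$ or $F$, and $k^\circ$ is the valuation ring. A \emph{variety} is integral. A \emph{geometric point} has values in a complete algebraically closed extension $C$ of $k$. The coordinates of $\P^N$ are $T=(T_0,\dots,T_N)$, and $\|T\|\coloneqq\max_j|T_j|$. For a homogeneous polynomial $s$, we write $|s|$ for the function $|s(T)|/\|T\|^{\deg s}$ on $\P_k^{N,\an}$. On geometric points we use the ultrametric
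\[
\dist(a,b)\coloneqq\max_{i,j}|a_ib_j-a_jb_i|\big/\bigl(\|a\|\,\|b\|\bigr).
\]
Currents are used only as linear functionals on compactly supported forms. Weak limits are limits of nets for the topology of pointwise convergence.

We often use the following \emph{continuity of roots}. Let $f,g\in C^\circ[W]$ be monic of degree $e$ and let $0<\rho\leq1$. If all coefficients of $f-g$ have absolute value $<\rho^e$, then every closed disc of radius $\rho$ in $C^\circ$ contains equally many roots of $f$ and of $g$. Indeed, the supremum of $|f|$ on such a disc is at least $\rho^e$.

\section{Forms, metrics and local heights}

This section takes place over one field $k$. We recall what is needed about forms and Monge--Amp\`ere measures, and then we prove two lemmas on images of hypersurfaces.

\subsection{Smooth forms}

\begin{art}\label{forms}
Let $V$ be an open subset of the analytification of a variety. Let $\Lcal_V$ be the sheaf of real vector spaces generated by the functions $\log|f|$ with $f$ analytic and invertible. A smooth form on $V$ is locally of the shape $w^*a$, where $w=(w_1,\dots,w_r)$ consists of sections of $\Lcal_V$ and $a$ is a Lagerberg form on $\R^r$. If $W$ is a compact analytic domain on which $w$ is defined, then $w(W)$ is a finite union of polytopes of dimension at most $\dim V$. The germ of $w^*a$ at $x$ is zero if and only if $a$ restricts to zero on these polytopes for some compact analytic neighbourhood $W$ of $x$. We refer to \cite[\S 2.3, \S 3.1, \S 3.2]{CLD}. The sheaf of smooth forms is denoted by $A_V$.
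\end{art}

\begin{lem}\label{pull-back}
Let $V,V'$ be as in \ref{forms}, over possibly different fields. Let $\rho\colon V'\to V$ be continuous and open with $\rho^{-1}\Lcal_V\subset\Lcal_{V'}$. Then $\rho^*(w^*a)\coloneqq(w\circ\rho)^*a$ defines an injective homomorphism $\rho^{-1}A_V\to A_{V'}$ of bigraded differential algebras.
\end{lem}

\begin{proof}
Any two germs can be written with a common tuple $w$. So we have to show that $w^*a$ vanishes near $\rho(y)$ if and only if $(w\circ\rho)^*a$ vanishes near $y$. A neighbourhood of $\rho(y)$ contains the image of a compact analytic neighbourhood of $y$. The image of a neighbourhood of $y$ contains a compact analytic neighbourhood of $\rho(y)$. A Lagerberg form which vanishes on finitely many polytopes vanishes on every polytope in their union. Now apply the criterion in \ref{forms}.
\end{proof}

\subsection{Psh functions and Monge--Amp\`ere measures}

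\begin{definition}\label{def psh}
A function $\max_{1\le i\le r}\lambda_i\log|f_i|$, with $\lambda_i\in\Q_{>0}$ and with analytic functions $f_i$ without common zero, is called \emph{elementary}. A real function is called \emph{psh} if every point has a neighbourhood on which it is a uniform limit of elementary functions.
\end{definition}

Using a regularized maximum, a psh function is locally a uniform limit of smooth convex functions of sections of $\Lcal$. It is thus psh-approximable in the sense of \cite{CLD}. Bedford--Taylor products of psh functions are the weak limits of the products of such approximations \cite[Corollaire 5.6.5]{CLD}.

\begin{art}\label{FS}
Let $\Fcal_k$ be the set of \emph{Fubini--Study potentials} $u=\frac1e\log\max_j|s_j|$ on $\P^{N,\an}_k$, where the $s_j$ are finitely many homogeneous polynomials of degree $e\geq1$ without common zero. Let $\overline\Fcal_k$ be its uniform closure. The continuous semipositive metrics on $\Ocal(1)$ are the metrics $e^{-u}\metr_{\rm can}$ with $u\in\overline\Fcal_k$. On a subvariety of $\P^N_k$, they correspond in the same way to the uniform limits of restrictions of elements of $\Fcal_k$. The linear span of $\Fcal_k$ is dense in the space of continuous functions. See \cite[\S 5, \S 7]{BE} and \cite[Theorem 7.12]{Gub}.

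For an effective $\Q$-cycle $Z$ of dimension $n$ and $u_1,\dots,u_n\in\overline\Fcal_k$, let $\mu_Z(u_1,\dots,u_n)$ be the mixed Monge--Amp\`ere measure of the corresponding metrics on $Z$. It has mass $\deg Z$. On $\{T_j\neq0\}$ it is the Bedford--Taylor product on $Z$ of the \emph{local potentials} $u_i+\log(\|T\|/|T_j(T)|)$ \cite[\S 6.9]{CLD}. These products satisfy the projection formula for finite morphisms. If all $u_i$ are in $\Fcal_k$, then the support of the measure is finite and consists of \emph{divisorial points}. By this we mean points of $Z^\an$ whose completed residue field has residual transcendence degree $n$ over $k$. Such a point lies on no subvariety of dimension less than $n$.

For $\bu=(u_0,\dots,u_n)\in\overline\Fcal_k^{\,n+1}$, we put
\[
\langle\bu\rangle_Z\coloneqq\int u_0\,d\mu_Z(u_1,\dots,u_n).
\]
Integration by parts shows that
\begin{equation}\label{CLN}
|\langle\bu\rangle_Z-\langle\bu'\rangle_Z|\leq2\deg(Z)\sum_{i=0}^n\sup|u_i-u_i'|.
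\end{equation}
\end{art}

\subsection{Presented cycles}

\begin{definition}
Let $1\leq n\leq N$. A \emph{presentation} $(c,P)$ over $k$ consists of an irreducible homogeneous polynomial $c\in k[z_0,\dots,z_{n+1}]$ and of homogeneous polynomials $P_0,\dots,P_N$ in the same variables, of a common positive degree, which have no common zero on $H\coloneqq\{c=0\}\subset\P^{n+1}_k$. We call $P_*[H]$ a \emph{presented cycle}.
\end{definition}

The morphism $P\colon H\to\P^N_k$ is finite. Hence $P_*[H]$ is a positive multiple of an $n$-dimensional subvariety. Its degree is $\deg(c)\deg(P)^n$. The first lemma is a form of the classical description of local heights by Chow forms, see \cite{Phi} and \cite{Gub}.

\begin{lem}\label{resultant}
Let $Z=P_*[H]$ be presented by $(c,P)$, and let $u_i=\frac1{e_i}\log\max_j|s_{ij}|\in\Fcal_k$ for $0\leq i\leq n$. In new variables $t_{ij}$, consider
\[
R\coloneqq\Res\Bigl(c,\ \sum_jt_{0j}s_{0j}(P),\ \dots,\ \sum_jt_{nj}s_{nj}(P)\Bigr).
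\]
Define $R'$ in the same way with $(T_j^{e_0})_j$ in place of $(s_{0j})_j$. Then $R$ and $R'$ are non-zero, and their Gauss norms satisfy
\[
e_0\cdots e_n\,\langle\bu\rangle_Z=\log\|R\|-\log\|R'\|.
\]
\end{lem}

\begin{proof}
Extend the ground field so that all the variables become units whose reductions are algebraically independent over the residue field of $k$. The Gauss norms become absolute values, and $\langle\bu\rangle_Z$ does not change. Put $\sigma_i\coloneqq\sum_jt_{ij}s_{ij}(P)$, and let $\sigma_0'$ be the section used in $R'$.

Choose a model of $H$ over $k^\circ$ on which the morphisms to projective spaces given by the families $(s_{ij}(P))_j$ are all defined. Its special fibre has dimension $n$, so the $n+1$ generic sections $\sigma_0,\dots,\sigma_n$ have no common zero on the model. Hence $R\neq0$, and the local height of $H$ for these sections and for the metrics given by $e_iu_i$ is zero. The same holds if $(\sigma_0,u_0)$ is replaced by $(\sigma_0',0)$.

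By the formulas for a change of metric and a change of section \cite[\S 9]{Gub}, the difference of these two local heights is
\[
e_0\cdots e_n\langle\bu\rangle_Z-\sum_z\log|(\sigma_0/\sigma_0')(z)|,
\]
where $z$ runs with multiplicities through the common zeros of $c,\sigma_1,\dots,\sigma_n$. The sum equals $\log|R/R'|$ by Poisson's formula for resultants.
\end{proof}

\begin{art}\label{setup comparison}
Let $Z\subset\P^N_k$ be a subvariety of dimension $n$ and let $\Ucal\subset\Fcal_k$ be finite. We denote by $E(Z,\Ucal)$ the union of the supports of the measures $\mu_Z(u_1,\dots,u_n)$ with $u_i\in\Ucal$. It is a finite set of divisorial points. We call $\varepsilon\in(0,1)$ \emph{small for $\Ucal$} if each $u\in\Ucal$ takes equal values at any two geometric points of distance at most $\varepsilon$. All sufficiently small $\varepsilon$ have this property, because $\max_j|s_j|$ has a positive lower bound.
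\end{art}

\begin{lem}\label{comparison}
Let $\varepsilon$ be small for $\Ucal$ and let $Z_1=P_*[H]$ be a presented cycle. Suppose that $V\subset Z^\an$ is an open neighbourhood of $E(Z,\Ucal)$, that $V_1\subset H^\an$ is open, and that $r\colon V_1\to V$ is a finite flat morphism of degree $\kappa$ with $\dist(P(z),r(z))\leq\varepsilon$ for all geometric points $z$ of $V_1$. Then for all $\bu\in\Ucal^{n+1}$, we have
\[
\bigl|\kappa^{-1}\langle\bu\rangle_{Z_1}-\langle\bu\rangle_Z\bigr|\leq\bigl(\kappa^{-1}\deg Z_1-\deg Z\bigr)\sup|u_0|.
\]
\end{lem}

\begin{proof}
The open sets $\{|T_j|>\varepsilon\}$ cover $\P^{N,\an}_k$ and are unions of balls of radius $\varepsilon$. On each of them the local potentials of the $u_i$ are constant on such balls. So these potentials have the same pull-back to $V_1$ under $P$ and under $r$.

Let $\nu$ be the mixed Monge--Amp\`ere measure on $H^\an$ of the metrics pulled back by $P$. Locality and the projection formula give $r_*(\nu|_{V_1})=\kappa\,\mu_Z(u_1,\dots,u_n)$. Since $u_0\circ P=u_0\circ r$ on $V_1$, the set $V_1$ contributes $\kappa\langle\bu\rangle_Z$ to $\langle\bu\rangle_{Z_1}=\int u_0\circ P\,d\nu$. The complement of $V_1$ has mass $\deg Z_1-\kappa\deg Z$.
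\end{proof}

\section{Tilting of psh functions and forms}

In this section, $X$ is a projective toric variety of dimension $n$ with dense torus $\T$. We fix an embedding $X\subset\P^N$ given by monomials. We show that psh functions and forms on $X_F^\an$ come from a tower of copies of $X_K^\an$.

\subsection{The tilting map}

\begin{art}\label{tilting}
We recall some results from \cite[\S 3, \S 5, \S 8]{Sch12}. The complete algebraically closed extensions of $F$ are the tilts $C^\flat$ of the complete algebraically closed extensions $C$ of $K$. There is a surjective multiplicative map $C^\flat\to C$, $a\mapsto a^\sharp$, which preserves absolute values. We fix $\varpi\in F$ with $\varpi^\sharp=p$. For $m\in\N$, we write
\[
a^{[m]}\coloneqq(a^{1/p^m})^\sharp .
\]
The map $a\mapsto a^{[m]}$ induces a ring homomorphism $C^{\flat\circ}\to C^\circ/p$. We apply it to vectors entry by entry and to polynomials coefficient by coefficient. For a polynomial $g$ over $F^\circ$ and a vector $\xi$ over $C^{\flat\circ}$, we get
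\begin{equation}\label{congruence}
g^{[m]}(\xi^{[m]})\equiv g(\xi)^{[m]}\pmod p.
\end{equation}

Let $\Phi$ be the toric endomorphism of $X$ which is the $p$-th power map on $\T$. Over $F$ it is a homeomorphism. Over $K$, the map $\Phi^m$ is the quotient by the finite group $\T[p^m](K)$. The rule $\xi\mapsto\xi^{[m]}$ defines continuous maps $\pi_m\colon X_F^\an\to X_K^\an$, and we put $\pi\coloneqq\pi_0$. We have $\Phi^m\circ\pi_m=\pi=\pi_m\circ\Phi^m$. By \cite[Theorem 8.5]{Sch12}, restricted to points of rank one, the $\pi_m$ give a homeomorphism
\[
X_F^\an\simeq\varprojlim_\Phi X_K^\an .
\]
Hence $G\coloneqq\varprojlim\T[p^m](K)\simeq\Z_p^n$ acts on $X_F^\an$ by $\pi_m(\gamma y)=\gamma_m\pi_m(y)$. The map $\pi_m$ is the quotient by $p^mG$. In particular, it is surjective, open and closed.
\end{art}

\begin{lem}\label{approximation}
Let $\delta>0$.
\begin{enumerate}
\item If $g\in F[T]$ is homogeneous, then $\max(|g|,\delta)=\max(|g^{[m]}|^{p^m},\delta)\circ\pi_m$ for all large $m$.
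\item If $s\in K[T]$ is homogeneous of degree $e$, then there are a power $q$ of $p$ and a homogeneous $g\in F[T]$ of degree $qe$ with $\max(|s|,\delta)\circ\pi=\max(|g|^{1/q},\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
After scaling, the coefficients are integral. By \eqref{congruence}, claim \textit{(i)} holds as soon as $|p|^{p^m}\leq\delta$. For \textit{(ii)}, Scholze's approximation lemma \cite[Lemma 6.5]{Sch12} gives a series $g_1\in F^\circ\langle T^{1/p^\infty}\rangle$, homogeneous of degree $e$, with $|s-g_1^\sharp|<\max(|s|,\delta)$ everywhere on the unit ball. We omit the terms of $g_1$ whose coefficients have absolute value $<\delta$. A suitable power of the remaining finite sum is the desired $g$.
\end{proof}

\subsection{Psh functions}

\begin{prop}\label{FS tilt}
The set $\Fcal_F$ is the increasing union of the sets $\{p^mv\circ\pi_m\mid v\in\Fcal_K\}$. If $u\in\Fcal_F$ is given by the polynomials $s_j$, then for large $m$ the $s_j^{[m]}$ give the unique $u^{[m]}\in\Fcal_K$ with $u=p^mu^{[m]}\circ\pi_m$.
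\end{prop}

\begin{proof}
Apply Lemma \ref{approximation} with $\delta$ below the minimum of $\max_j|s_j|$. Part \textit{(i)} and the surjectivity of $\pi_m$ prove the second claim. Part \textit{(ii)} shows that $v\circ\pi\in\Fcal_F$ for $v\in\Fcal_K$. It remains to note that $v\mapsto p^{-1}v\circ\Phi$ preserves $\Fcal_K$, and that $u\mapsto p\,u\circ\Phi^{-1}$ preserves $\Fcal_F$. The latter operation raises the coefficients of the $s_j$ to the $p$-th power.
\end{proof}

\begin{prop}\label{psh tilt}
Let $U\subset X_K^\an$ be open. A function $u\colon U\to\R$ is psh if and only if $u\circ\pi$ is psh. If $U=X_K^\an$ and $L$ is an ample toric line bundle, then $e^{-u}\metr_{\rm can}$ is a continuous semipositive metric on $L_K$ if and only if $e^{-u\circ\pi}\metr_{\rm can}$ is one on $L_F$.
\end{prop}

\begin{proof}
Every point has a basis of affinoid neighbourhoods $W$ on which each analytic function is a uniform limit of quotients $s/s'$ of homogeneous polynomials of equal degree, with $s'$ nowhere zero on $W$. So in Definition \ref{def psh} we may take the $f_i$ of this shape. For such an elementary function, Lemma \ref{approximation}\,\textit{(ii)} with small $\delta$ shows that the pull-back to $\pi^{-1}(W)$ is elementary. Hence $u\circ\pi$ is psh if $u$ is.

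Conversely, suppose that $u\circ\pi$ is psh, and let $y\in\pi^{-1}(U)$. Take a neighbourhood $W$ of $y$ as above on which $u\circ\pi$ is a uniform limit of elementary functions. There are $l$ and an open neighbourhood $V_l$ of $\pi_l(y)$ with $\pi_l^{-1}(V_l)\subset W$. We may assume that each translate of $V_l$ by $\T[p^l](K)$ is equal to $V_l$ or disjoint from it. Put $U_0\coloneqq\Phi^l(V_l)$. For $m\geq l$, the set $V_m\coloneqq\Phi^{-(m-l)}(V_l)$ is open and closed in $\Phi^{-m}(U_0)$, and it maps onto $U_0$.

Let $\eta>0$. By Lemma \ref{approximation}\,\textit{(i)}, for large $m$ there is an elementary function $v=\max_i\lambda_i\log|f_i|$ on $V_m$ with $|v-u\circ\Phi^m|\leq\eta$. Extend $f_i$ by zero to $\Phi^{-m}(U_0)$, and let $f_{ij}$ be the $j$-th elementary symmetric function of its translates under $\T[p^m](K)$. This is an analytic function on $U_0$, and the Newton polygon gives
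\[
\max_{\Phi^m(x')=x}|f_i(x')|=\max_{j\geq1}|f_{ij}(x)|^{1/j}.
\]
So the maximum of $v$ along the fibres is elementary on $U_0$. It differs from $u$ by at most $\eta$. Since $U_0$ does not depend on $\eta$, the function $u$ is psh.

For metrics, we may assume that $L=\Ocal(1)|_X$. One implication follows from Proposition \ref{FS tilt}. For the other, the same proposition approximates $u\circ\Phi^m$ by $\frac1e\log\max_i|s_i^{p^m}|$ with $\deg s_i=e$. The $s_i^{p^m}$ are sections of $(\Phi^m)^*L^{\otimes e}$. We conclude with symmetric functions as before, now on all of $X_K^\an$.
\end{proof}

\subsection{Forms}

\begin{prop}\label{forms tilt}
There are canonical injective pull-backs $\pi_m^*$ of smooth forms, compatible with $\Phi^*$. Every smooth form on $X_F^\an$ equals $\pi_m^*\beta$ for some $m$ and some smooth form $\beta$ on $X_K^\an$. The group $G$ acts on smooth forms, and $\gamma^*\pi_m^*\beta=\pi_m^*\gamma_m^*\beta$.
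\end{prop}

\begin{proof}
Locally, an invertible analytic function has the same absolute value as a quotient of homogeneous polynomials without zeros. Lemma \ref{approximation} therefore shows that $\Lcal_{X_F^\an}$ is the increasing union of the sheaves $\pi_m^{-1}\Lcal_{X_K^\an}$. Here we use that $\pi_m=\pi\circ\Phi^{-m}$ and that $\Phi^{-1}$ preserves $\Lcal_{X_F^\an}$. In particular, $G$ preserves this sheaf. Lemma \ref{pull-back} now defines $\pi_m^*$ and $\gamma^*$.

Let $\alpha$ be a form on $X_F^\an$. By compactness, there are $m$, an open cover $(V_i)$ of $X_K^\an$ and forms $\beta_i$ on $V_i$ with $\alpha=\pi_m^*\beta_i$ on $\pi_m^{-1}(V_i)$. The $\beta_i$ glue by injectivity.
\end{proof}

The next lemma reduces integrals of forms to local heights, over both fields at once.

\begin{lem}\label{test forms}
Let $\beta$ be a smooth $(n,n)$-form on $\P^{N,\an}_K$ and let $\eta>0$. There are finitely many $\bu_l\in\Fcal_K^{n+1}$ and $c_l\in\R$ such that
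\[
\Bigl|\int_Z\beta-\sum_lc_l\langle\bu_l\rangle_Z\Bigr|\leq\eta\deg Z,\qquad
\Bigl|\int_{Z'}\pi^*\beta-\sum_lc_l\langle\bu_l\circ\pi\rangle_{Z'}\Bigr|\leq\eta\deg Z'
\]
for all effective $\Q$-cycles $Z$ on $\P^N_K$ and $Z'$ on $\P^N_F$ of dimension $n$.
\end{lem}

\begin{proof}
By a partition of unity \cite[\S 3.3]{CLD}, we may assume that $\beta=\chi\cdot w^*a$. Here $w_i=\log|s_i/s_0|$ for homogeneous polynomials $s_0,\dots,s_r$ of the same degree $e\geq 1$, and $\chi$ is smooth with support in an open set $W$ which is relatively compact in $\{s_0\cdots s_r\neq0\}$.

On an $n$-dimensional linear subspace of $\R^r$, the form $d'w_I\wedge d''w_J$ is given by the product of the Pl\"ucker coordinates indexed by $I$ and $J$. These products span the degree two part of the coordinate ring of the Grassmannian. This is an irreducible representation of ${\rm GL}_r(\R)$, so it is spanned by the translates of the square of one Pl\"ucker coordinate. Such a translate is the restriction of a multiple of $(d'd''q)^{\wedge n}$, where $q$ is a sum of $n$ squares of linear forms. Both integrals in the lemma depend only on the restrictions of $a$ to $n$-dimensional polytopes. By linearity, we may therefore assume that $a=(d'd''q)^{\wedge n}$ with $q$ smooth and convex.

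After adding a linear function and scaling, the gradients of $q$ on a box containing $w(W)$ lie in a compact subset of the interior of the standard simplex. On this box, $q$ is the supremum of its tangent functions $b+\sum_{i\geq1}\theta_iw_i$. Put $\theta_0\coloneqq1-\sum_{i\geq1}\theta_i$ and
\[
u\coloneqq\max\Bigl(-M,\ \frac1e\sup_{(b,\theta)}\Bigl(b+\sum_{i=0}^r\theta_i\log|s_i|\Bigr)\Bigr).
\]
All $\theta_i$ are bounded away from zero. Hence $u$ is uniformly approximated by using finitely many rational $\theta$ and constants in $\log|K^\times|$, and so $u\in\overline\Fcal_K$. For large $M$, the local potentials of $u$ on $W$ equal $q(w)/e$ modulo sections of $\Lcal$. The same then holds for $u\circ\pi$ and $q(w\circ\pi)/e$. It follows that
\[
\int_Z\beta=e^n\int\chi\,d\mu_Z(u,\dots,u),\qquad\int_{Z'}\pi^*\beta=e^n\int\chi\circ\pi\,d\mu_{Z'}(u\circ\pi,\dots,u\circ\pi).
\]
We approximate $\chi$ uniformly by a linear combination of elements of $\Fcal_K$. Then we approximate $u$ by an element of $\Fcal_K$ and use \eqref{CLN}.
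\end{proof}

\section{Tilting of Monge--Amp\`ere equations}

We first lift presented cycles from $F$ to $K$ while keeping their local heights. Applied to projective space itself, this gives Theorem \ref{thm A}.

\subsection{Lifting presented cycles}

\begin{prop}\label{lifting}
Let $(c,P)$ be a presentation over $F$ with cycle $Z'$, and let $\bu\in\Fcal_F^{n+1}$. For all large $m$, the pair $(c^{[m]},P^{[m]})$ is a presentation over $K$. Its cycle $Z_m$ satisfies
\begin{equation}\label{lift 1}
\deg Z_m=\deg Z',\qquad\langle\bu\rangle_{Z'}=p^m\langle\bu^{[m]}\rangle_{Z_m}.
\end{equation}
For $\mathbf v\in\Fcal_K^{n+1}$ and all large $m$, we have
\begin{equation}\label{lift 2}
\langle\mathbf v\circ\pi\rangle_{Z'}=p^{-mn}\langle\mathbf v\rangle_{\Phi^m_*Z_m}.
\end{equation}
\end{prop}

\begin{proof}
As $a\mapsto a^{[m]}$ is multiplicative, we may rescale $c$, $P$ and the families defining the $u_i$ so that the vector $a$ of all their coefficients is integral. Let $Q$ be a polynomial over $\Z$. Then $Q(a^{[m]})\equiv Q(a)^{[m]}$ modulo $p$. If $Q(a)=0$, this gives $|Q(a^{[m]})|\leq|p|$. If $Q(a)\neq0$, it gives $|Q(a^{[m]})|=|Q(a)|^{1/p^m}>|p|$ for large $m$.

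The reducible forms of a given degree make up a closed subset of a projective space over $\Z$. Applying the above to its equations, we see that $c^{[m]}$ is irreducible for large $m$.

The coefficients of the resultants $R$ and $R'$ in Lemma \ref{resultant} are polynomials in $a$ over $\Z$. Hence the resultants $R_m$ and $R_m'$ of the lifted data satisfy
\[
\|R_m\|=\|R\|^{1/p^m},\qquad\|R_m'\|=\|R'\|^{1/p^m}
\]
for large $m$. In particular $R_m\neq0$, so $P^{[m]}$ has no zero on $\{c^{[m]}=0\}$. Now \eqref{lift 1} follows from Lemma \ref{resultant}.

For $\bu=\mathbf v\circ\pi$, the uniqueness in Proposition \ref{FS tilt} gives $u_i^{[m]}=p^{-m}v_i\circ\Phi^m$. Since $(\Phi^m)^*\Ocal(1)=\Ocal(p^m)$ with the canonical metrics, the projection formula turns \eqref{lift 1} into \eqref{lift 2}.
\end{proof}

\subsection{Toric and abelian varieties}

\begin{thm}\label{integration}
Let $X$ be a projective toric variety of dimension $n$. For every smooth $(n,n)$-form $\beta$ on $X_K^\an$, we have
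\[
\int_{X_F^\an}\pi_m^*\beta=p^{-mn}\int_{X_K^\an}\beta.
\]
Integration on $X_F^\an$ is $G$-invariant.
\end{thm}

\begin{proof}
As $\pi=\pi_m\circ\Phi^m$ and $\Phi^m$ has degree $p^{mn}$, it is enough to treat $m=0$. The support of $\beta$ is a compact subset of $\T_K^\an$ by \cite[Lemme 3.2.5]{CLD}. The restriction of $\pi$ to the torus does not depend on $X$. So we may assume that $X=\P^n$.

This variety is presented by $c=z_{n+1}$ and $P=(z_0,\dots,z_n)$, and this presentation is equal to all its lifts. Thus \eqref{lift 2} reads $\langle\mathbf v\circ\pi\rangle_{\P^n_F}=\langle\mathbf v\rangle_{\P^n_K}$. Lemma \ref{test forms} gives the formula. Invariance under $G$ follows from the formula and Proposition \ref{forms tilt}, since each $\gamma_m$ is an automorphism of $X_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
Part \textit{(i)} is Proposition \ref{psh tilt}, because $\pi$ is the quotient by $G$.

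The first claim of \textit{(ii)} follows from Proposition \ref{forms tilt} and Theorem \ref{integration}. The other claims are local on $U$. We may thus write each $u_i$ as a uniform limit of smooth convex functions of sections of $\Lcal$. Their pull-backs are functions of the same kind and converge to $u_i\circ\pi$. For these smooth functions the claims follow from Theorem \ref{integration}, and we pass to the limit. The same argument shows that Bedford--Taylor products on $X_F^\an$ commute with the action of $G$.

If $u$ is the potential of a solution over $K$, then \textit{(ii)} shows that the measure of $u\circ\pi$ is $G$-invariant with image $\mu$. So it equals $\mu^\flat$. Conversely, let $u'$ be the potential of a solution over $F$ and let $\gamma\in G$. By Proposition \ref{FS tilt}, the function $u'\circ\gamma$ is the potential of a semipositive metric, and it is again a solution. The uniqueness theorem of Yuan and Zhang \cite[Corollary 1.2]{YZ} says that $u'\circ\gamma-u'$ is constant. The constant is zero because the two functions have the same maximum. Hence $u'=u\circ\pi$, and $u$ gives a solution over $K$ by \textit{(i)} and \textit{(ii)}.
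\end{proof}

\begin{cor}\label{finite fibres}
If $x\in\P^{n,\an}_K$ is divisorial, then $\pi^{-1}(x)$ is finite.
\end{cor}

\begin{proof}
Choose homogeneous $s_0,\dots,s_n$ of the same degree $e$ such that the $s_i/s_0$ for $i\geq1$ are units at $x$ with algebraically independent reductions. The rational map $(s_0:\dots:s_n)$ is finite and flat near $x$ and sends $x$ to the Gauss point. Let $u\in\Fcal_K$ be given by the $s_i$ together with small multiples of the $T_j^e$. By locality, its Monge--Amp\`ere measure has an atom at $x$. The measure of $u\circ\pi\in\Fcal_F$ is the $G$-invariant lift of this measure, and it has finite support. This support contains the orbit $\pi^{-1}(x)$.
\end{proof}

\begin{art}
Let $A$ be a principally polarized totally degenerate abelian variety of dimension $n$ over $K$. Then $A^\an=\T_K^\an/\Lambda$, where $\Lambda$ is generated by the rows of a symmetric matrix $(q_{ij})$ and $(-\log|q_{ij}|)$ is positive definite \cite{BL}. Choose a symmetric matrix $(q_{ij}^\flat)$ over $F$ with $(q_{ij}^\flat)^\sharp=q_{ij}$. It defines a principally polarized abelian variety $A^\flat$ over $F$ with the same polarized tropicalization. Since $\pi_m(ay)=a^{[m]}\pi_m(y)$ for $a\in\T(F)$, the group $G$ acts on $A^{\flat,\an}$ with quotient map $\pi\colon A^{\flat,\an}\to A^\an$.

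On both sides, the canonical form $\omega$ of the polarization lifts to $d'd''(g\circ\trop)$ on the torus, for the same convex quadratic function $g$ \cite[\S 7]{BGJK}. A function is called \emph{$\omega$-psh} if the sum of its lift and $g\circ\trop$ is psh.
\end{art}

\begin{cor}\label{abelian}
For every open $U\subset A^\an$, the map $u\mapsto u\circ\pi$ identifies the $\omega$-psh functions on $U$ with the $G$-invariant $\omega$-psh functions on $\pi^{-1}(U)$. We have $(\omega+d'd''u)^{\wedge n}=\mu$ if and only if $(\omega+d'd''(u\circ\pi))^{\wedge n}=\mu^\flat$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm A} to the preimage of $U$ in $\T_K^\an$ and use $\trop\circ\pi=\trop$.
\end{proof}

\section{Approximation of algebraic cycles}

We show that a subvariety over either field is approximated by presented cycles over $F$. The argument over $F$ is elementary, and it is the model for the argument over $K$.

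\subsection{Subvarieties in characteristic $p$}

\begin{prop}\label{char p}
Let $Z\subset\P^N_F$ be a subvariety of dimension $n\geq1$, let $\Ucal\subset\Fcal_F$ be finite and let $\eta>0$. There are a presented cycle $Z'$ over $F$ and $\lambda\in\Q_{>0}$ such that
\[
|\lambda\deg Z'-\deg Z|\leq\eta,\qquad|\lambda\langle\bu\rangle_{Z'}-\langle\bu\rangle_Z|\leq\eta\quad(\bu\in\Ucal^{n+1}).
\]
\end{prop}

\begin{proof}
We may assume that $n<N$. A general linear projection maps $Z$ finitely and birationally onto a hypersurface of degree $d\coloneqq\deg Z$ in $\P^{n+1}_F$. Choose a non-zero homogeneous element $h$ of the conductor of the two homogeneous coordinate rings.

For $q=p^l$, apply the automorphism $a\mapsto a^{1/q}$ of $F$ to the coefficients of all these data. We obtain a projection $\nu\colon Z_q\to H_q$ and an element $h_q$, with unchanged degrees. The map $\Phi^l\colon Z_q\to Z$ is the relative Frobenius. It is finite of degree $q^n$, and it is flat over the smooth locus.

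By the choice of $h$, there are homogeneous polynomials $P_j$ of degree $q+\deg h$ with $\nu^*P_j=h_qT_j^q$ on $Z_q$. Over $\{h_q\neq0\}$, the map $\nu$ is an isomorphism and $(P_0:\dots:P_N)$ equals $r\coloneqq\Phi^l\circ\nu^{-1}$.

Choose an open neighbourhood $V$ of $E(Z,\Ucal)$ whose closure lies in the smooth locus and avoids the image of $\{h_q=0\}$. The function $\max_j|P_j|$ has a positive lower bound on $V_1\coloneqq r^{-1}(V)$. A small general perturbation $\widetilde P$ of $P$ has no zero on $H_q$, because $N\geq n$. It is uniformly as close to $r$ on $V_1$ as we wish. So Lemma \ref{comparison} applies to $Z'\coloneqq\widetilde P_*[H_q]$ with $\kappa=q^n$. We have
\[
q^{-n}\deg Z'=d\,(1+\deg(h)/q)^n,
\]
which tends to $d$. Take $\lambda=q^{-n}$ with $q$ large.
\end{proof}

\subsection{Subvarieties in mixed characteristic}
Over $K$, the roots which make the excess small have to be taken in a perfectoid ring.

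\begin{art}\label{perfectoid setup}
Let $x=(x_0,\dots,x_n)$ be variables of degree one. Let $B$ be a domain, graded by $p^{-l}\N$, which is a finite graded extension of $K^\circ[x]$. Let $\Gamma$ be a finite group of graded $K^\circ[x]$-automorphisms of $B$ with $B[1/p]^\Gamma=K[x]$. The ring $R\coloneqq K^\circ\langle x^{1/p^\infty}\rangle$ is perfectoid with tilt $R^\flat=F^\circ\langle x^{1/p^\infty}\rangle$.

Bhatt and Scholze \cite[Theorem 10.11]{BS} proved that an integral algebra over a perfectoid ring has a universal homomorphism to a perfectoid ring. Let
\[
B\otimes_{K^\circ[x]}R\longrightarrow S
\]
be this homomorphism. The group $\Gamma$ acts on $S$. The map $\sharp$ identifies $S^\flat/\varpi$ with $S/p$, and tilting identifies the $C^\circ$-valued points of $S$ with the $C^{\flat\circ}$-valued points of $S^\flat$, see \cite[\S 2.1]{CS}. By the universal property, such a point is a pair $s=(\xi,\tau)$, where $\xi\in(C^{\flat\circ})^{n+1}$ and $\tau$ is a $C^\circ$-valued point of $B$ above $\xi^\sharp$. There are points above every $\xi$, and $\Gamma$ permutes them transitively.

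A unit $\lambda$ of $C^{\flat\circ}$ acts on these points. It multiplies $\xi$ by $\lambda$, and it multiplies the value of an element of $B$ of degree $a$ by $(\lambda^a)^\sharp$. We call $g\in S^\flat$ \emph{homogeneous of degree $a\in\Z[1/p]$} if $g(\lambda s)=\lambda^ag(s)$ for all $C$, $s$ and $\lambda$.
\end{art}

\begin{lem}\label{perfectoid}
In the situation of \ref{perfectoid setup}, the following holds.
\begin{enumerate}
\item Distinct $C^\circ$-valued points of $S$ are separated by a homogeneous element of $S^\flat$.
\item For every homogeneous $t\in B$, there is a homogeneous $g\in S^\flat$ of the same degree with $g^\sharp\equiv t$ modulo $p$.
\item A homogeneous $\Gamma$-invariant element of $S^\flat$ is given, as a function on points, by a homogeneous series in $R^\flat$ of the same degree.
\end{enumerate}
\end{lem}

\begin{proof}
Sending a homogeneous element $t$ to $tY^{\deg t}$ defines a homomorphism from $B\otimes R$ to the perfectoid ring $S\langle Y^{\pm1/p^\infty}\rangle$. It extends to $S$ by the universal property. Its tilt is a homomorphism
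\[
S^\flat\longrightarrow S^\flat\langle Y^{\pm1/p^\infty}\rangle,\qquad g\longmapsto\sum_ag_aY^a,
\]
with $g(\lambda s)=\sum_ag_a(s)\lambda^a$. Expanding $g(\lambda'\lambda s)$ in two ways and comparing coefficients in $\lambda'$, we see that $g_a$ is homogeneous of degree $a$. Since $g(s)=\sum_ag_a(s)$, we get \textit{(i)}.

For \textit{(ii)}, choose any $g$ with $g^\sharp\equiv t$ modulo $p$. The homomorphism above and its untilt agree on $S^\flat/\varpi=S/p$. Hence $g_{\deg t}\equiv g$ modulo $\varpi$, and we replace $g$ by $g_{\deg t}$.

For \textit{(iii)}, consider the map of affinoid perfectoid spaces given by $R[1/p]\to S[1/p]$, where the rings of integral elements are the integral closures of $R$ and $S$. It is surjective, because $B$ is integral over $K^\circ[x]$ and contains it. So its tilt is a v-cover. The structure presheaf is a v-sheaf \cite[Theorem 8.7]{Sch17}. By transitivity, the two pull-backs of a $\Gamma$-invariant element to the fibre product have equal values at all geometric points. They are therefore equal, as perfectoid algebras are uniform. Thus the element descends to $R^\flat[1/\varpi]$. It lies in $R^\flat$ because its values are integral. Its homogeneity under the units of $F^\circ$ forces all its monomials to have the given degree.
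\end{proof}

\begin{thm}\label{mixed char}
Let $Z\subset\P^N_K$ be a subvariety of dimension $n\geq1$, let $\Ucal\subset\Fcal_K$ be finite and let $\eta>0$. There are a presented cycle $Z'$ over $F$ and $\lambda\in\Q_{>0}$ such that
\[
|\lambda\deg Z'-\deg Z|\leq\eta,\qquad|\lambda\langle\bu\circ\pi\rangle_{Z'}-\langle\bu\rangle_Z|\leq\eta\quad(\bu\in\Ucal^{n+1}).
\]
\end{thm}

\begin{proof}
\emph{Step 1: A finite projection.}
Let $B_0$ be the image of $K^\circ[T]$ in the homogeneous coordinate ring of $Z$. Choose linear forms $x_0,\dots,x_n\in K^\circ[T]$ without common zero on the special fibre of ${\rm Proj}\,B_0$. Then $B_0$ is finite over $K^\circ[x]$. We get a finite morphism $\ell\colon Z\to\P^n_K$ of degree $d\coloneqq\deg Z$, and $\|x\|=\|T\|$ on the cone over $Z$.

The set $E\coloneqq\ell(E(Z,\Ucal))$ is finite and consists of divisorial points. So $\ell$ is \'etale above it. Choose an open neighbourhood $\Omega$ of $E$ and $\varepsilon_0>0$ such that each geometric fibre of $\ell$ over $\Omega$ consists of $d$ points with mutual distances $>\varepsilon_0$. We will shrink $\Omega$ twice. Fix $\varepsilon<\varepsilon_0$ which is small for $\Ucal$, and fix $l$ with $|p|^l\leq\varepsilon$.

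\smallskip
\emph{Step 2: Tilting the coordinates.}
Adjoin to $B_0$ a $p^l$-th root $t_j$ of each $T_j$, together with all conjugates of the $t_j$ over $K(x)$. The resulting domain $B$ is the quotient of a finite graded $K^\circ[x]$-algebra by a minimal prime. Hence it is graded, and all the adjoined elements have degree $p^{-l}$. With the Galois group $\Gamma$ of its fraction field over $K(x)$, we are in the situation of \ref{perfectoid setup}. Put $D\coloneqq\#\Gamma$.

The group $\Gamma$ acts freely on $\Spec B[1/p]$ above a dense open cone. We shrink $\Omega$ so that it lies in the image of this cone. From now on, $s$ denotes a point of $S$ above a vector $\xi$ with $\|\xi\|=1$ and $\pi(\xi)\in\Omega$. As $\gamma$ runs through $\Gamma$, the point $T(\gamma s)\in\P^N(C)$ runs $D/d$ times through the fibre of $\ell$ over $\xi^\sharp$.

By Lemma \ref{perfectoid}\,\textit{(ii)}, there are homogeneous $g_j\in S^\flat$ of degree $p^{-l}$ with $g_j^\sharp\equiv t_j$ modulo $p$. The elements $y_j\coloneqq g_j^{p^l}$ are homogeneous of degree one, and
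\begin{equation}\label{y and T}
y_j^\sharp\equiv T_j\pmod{p^l}.
\end{equation}
In particular, $\|y(s)\|=1$.

\smallskip
\emph{Step 3: A primitive element of small degree.}
The subset $\pi^{-1}(E)$ of $\P^{n,\an}_F$ is finite by Corollary \ref{finite fibres}. Represent each of its points by a vector $\xi$. By Lemma \ref{perfectoid}\,\textit{(i)}, finitely many homogeneous elements separate the $D$ points above each of these vectors. Since $\xi_0\neq0$, we may multiply them by powers of $x_0$ with exponents in $\Z[1/p]_{\geq0}$, so that they have the same positive degree. A general $F^\circ$-linear combination $w$ then takes $D$ distinct values above each of these vectors.

This property is kept when $w$ is replaced by its $p$-th root in the perfect ring $S^\flat$. We may therefore assume that the degree $a>0$ of $w$ is so small that $b\coloneqq1+(D-1)a$ satisfies
\begin{equation}\label{excess}
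d\,(b^n-1)\max\bigl(1,\max_{u\in\Ucal}\sup|u|\bigr)\leq\eta.
\end{equation}
Consider the polynomials
\[
c\coloneqq\prod_{\gamma\in\Gamma}(W-\gamma^*w),\qquad
P_j\coloneqq\sum_{\gamma\in\Gamma}\gamma^*y_j\prod_{\gamma'\neq\gamma}(W-\gamma'^*w).
\]
By Lemma \ref{perfectoid}\,\textit{(iii)}, we may view them as elements of $R^\flat[W]$. If $W$ is given degree $a$, then $c$ is homogeneous of degree $Da$ and the $P_j$ are homogeneous of degree $b$. The roots of $c(\xi,W)$ are the $w(\gamma s)$, and
\begin{equation}\label{Lagrange}
P(\xi,w(\gamma s))=\frac{\partial c}{\partial W}(\xi,w(\gamma s))\cdot y(\gamma s).
\end{equation}

The discriminant of $c$ is a homogeneous element of $R^\flat$ without zeros on $\pi^{-1}(E)$. Since $\pi$ is closed, we may shrink $\Omega$ and find $\delta\in(0,1)$ such that its absolute value at $\xi$ exceeds $\delta$ whenever $\|\xi\|=1$ and $\pi(\xi)\in\Omega$. All the roots are integral. So the scalar factor in \eqref{Lagrange} also has absolute value $>\delta$.

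\smallskip
\emph{Step 4: A presentation over $F$.}
Put $\rho\coloneqq\delta|\varpi|^{p^l}$. In $c$ and in the $P_j$, omit all terms whose coefficients have absolute value $<\rho^D$. Finitely many terms remain. For a large power $Q$ of $p$, the substitution
\[
x_i=z_i^Q\quad(0\leq i\leq n),\qquad W=z_{n+1}^{aQ}
\]
turns them into homogeneous polynomials over $F^\circ$ of degrees $e\coloneqq DaQ$ and $bQ$. The first of these is monic in $z_{n+1}$. Irreducibility and the absence of base points are dense open conditions. So by changing the other coefficients by less than $\rho^e$, we obtain a presentation $(\tilde c,\widetilde P)$ with integral coefficients and with $\tilde c$ monic in $z_{n+1}$. Let $Z'$ be its cycle and put $\lambda\coloneqq d/(eQ^n)$. Then $\lambda\deg Z'=d\,b^n$, and the first inequality of the theorem follows from \eqref{excess}.

Let $\zeta=(\zeta_0,\dots,\zeta_n)$ be a vector over $C^\flat$ of norm one such that $\xi\coloneqq\zeta^Q$ satisfies $\pi(\xi)\in\Omega$. We apply continuity of roots first in $W$ to the truncation, and then in $z_{n+1}$ to the perturbation. It shows that the $e$ roots $\theta$ of $\tilde c(\zeta,z_{n+1})$ fall into groups of $aQ$ roots, indexed by $\gamma\in\Gamma$, such that
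\[
\|\widetilde P(\zeta,\theta)-P(\xi,w(\gamma s))\|\leq\rho.
\]
By \eqref{Lagrange}, the vector $\widetilde P(\zeta,\theta)$ has norm $>\delta$ and is proportional to a vector congruent to $y(\gamma s)$ modulo $\varpi^{p^l}$. Applying $\sharp$ gives a congruence modulo $p^l$. With \eqref{y and T}, we obtain:
\begin{itemize}
\item[$(*)$] Each of the $d$ points of $\ell^{-1}(\xi^\sharp)$ has distance at most $\varepsilon$ from exactly $e/d$ of the points $\widetilde P(\zeta,\theta)^\sharp$, counted with the multiplicities of the roots $\theta$.
\end{itemize}

\smallskip
\emph{Step 5: Comparison over $K$.}
For large $m$, consider the hypersurface $H\coloneqq\{\tilde c^{[m]}=0\}\subset\P^{n+1}_K$ with the morphisms
\[
f\coloneqq\Phi^m\circ\widetilde P^{[m]}\colon H\to\P^N_K,\qquad
g\coloneqq(z_0^{Qp^m}:\dots:z_n^{Qp^m})\colon H\to\P^n_K.
\]
The morphism $g$ is finite and flat of degree $e(Qp^m)^n$. Put $\kappa\coloneqq e(Qp^m)^n/d=p^{mn}/\lambda$.

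Let $z=(z_0,\dots,z_n)$ be a vector over $C$ of norm one with $z^{Qp^m}\in\Omega$. Write $z=\zeta^{[m]}$, so that $\xi=\zeta^Q$ satisfies $\xi^\sharp=z^{Qp^m}$. We have
\[
\tilde c^{[m]}(z,z_{n+1})\equiv\prod_\theta(z_{n+1}-\theta^{[m]})\pmod p.
\]
Fix $\rho_1<1$ with $\rho_1^e>|p|$. The roots $\theta'$ of the left hand side can be matched with the $\theta$ so that $|\theta'-\theta^{[m]}|\leq\rho_1$. By \eqref{congruence} and $\|\widetilde P(\zeta,\theta)\|>\delta$, we get
\[
\dist\bigl(\widetilde P^{[m]}(z,\theta'),\widetilde P(\zeta,\theta)^{[m]}\bigr)\leq\rho_1\delta^{-1/p^m}.
\]
For large $m$, this is bounded by a fixed number less than one. The map $\Phi$ sends a distance $t<1$ to a distance at most $\max(t^p,|p|t)$. Hence
\[
\dist\bigl(f(z,\theta'),\widetilde P(\zeta,\theta)^\sharp\bigr)\leq\varepsilon
\]
for all large $m$, uniformly in $z$. By $(*)$, every geometric fibre of $g$ over $\Omega$ splits into $d$ parts of length $\kappa$. These parts are mapped by $f$ into the balls of radius $\varepsilon$ around the $d$ points of the fibre of $\ell$.

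Put $V\coloneqq\ell^{-1}(\Omega)$ and $V_1\coloneqq g^{-1}(\Omega)$. In $V_1\times_\Omega V$, the conditions $\dist(f(z),y)\leq\varepsilon$ and $\dist(f(z),y)<\varepsilon_0$ on a point $(z,y)$ are equivalent. They define an open and closed subspace. It is finite \'etale of degree one over $V_1$, so it is the graph of a morphism $r\colon V_1\to V$ over $\Omega$. This morphism is finite and flat of degree $\kappa$, and $\dist(f,r)\leq\varepsilon$ on $V_1$.

We have $\kappa^{-1}\deg f_*[H]=d\,b^n$. Lemma \ref{comparison} and \eqref{excess} give
\[
|\kappa^{-1}\langle\bu\rangle_{f_*[H]}-\langle\bu\rangle_Z|\leq\eta\qquad(\bu\in\Ucal^{n+1}).
\]
Finally, \eqref{lift 2} shows that $\kappa^{-1}\langle\bu\rangle_{f_*[H]}=\lambda\langle\bu\circ\pi\rangle_{Z'}$ for large $m$. This proves the second inequality.
\end{proof}

\subsection{Currents, local heights and tropicalizations}

\begin{art}\label{tilt of cycle}
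Let $Z$ be an effective cycle of dimension $n$ on $\P^N_K$. The morphism $\Phi$ of $\P^N_K$ is finite and flat of degree $p^N$. By Proposition \ref{forms tilt} and the projection formula, the rule
\[
\delta_Z^\flat(\pi_m^*\beta)\coloneqq p^{-mN}\int_{(\Phi^m)^*Z}\beta
\]
gives a well-defined functional on the smooth $(n,n)$-forms on $\P^{N,\an}_F$. We call it the \emph{tilt} of $\delta_Z$. It is closed, positive, $G$-invariant and supported in $\pi^{-1}(Z^\an)$, since the corresponding properties hold for each $m$. Taking $m=0$, we get $\pi_*\delta_Z^\flat=\delta_Z$.
\end{art}

\begin{proof}[Proof of Theorem \ref{thm B}]
For \textit{(i)}, consider finitely many test forms on $\P^{N,\an}_F$. By Proposition \ref{forms tilt}, they can be written as $\pi_m^*\beta_i$ with a common $m$. We apply Lemma \ref{test forms} to the $\beta_i$, and then Theorem \ref{mixed char} to each component of $(\Phi^m)^*Z$. This gives an effective $\Q$-cycle $Z'$ over $F$ such that $\int_{Z'}\pi^*\beta_i$ is as close as we wish to $\int_{(\Phi^m)^*Z}\beta_i$ for all $i$. Put $Z''\coloneqq p^{-mN}\Phi^m_*Z'$. Since $\pi_m\circ\Phi^m=\pi$, we have
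\[
\int_{Z''}\pi_m^*\beta_i=p^{-mN}\int_{Z'}\pi^*\beta_i,
\]
and this is close to $\delta_Z^\flat(\pi_m^*\beta_i)$.

For \textit{(ii)}, consider finitely many test forms on $\P^{N,\an}_K$. By Lemma \ref{test forms}, it is enough to approximate $\deg Z'$ and finitely many numbers $\langle\mathbf v\circ\pi\rangle_{Z'}$ by the degree and the numbers $\langle\mathbf v\rangle$ of an effective $\Q$-cycle over $K$. By Proposition \ref{char p}, we may assume that $Z'$ is a presented cycle. For large $m$, the cycle $p^{-mn}\Phi^m_*Z_m$ from Proposition \ref{lifting} has the same degree as $Z'$, and it reproduces these numbers by \eqref{lift 2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}]
Replacing $L$ and its metrics by a positive rational power multiplies all $h_I$ by the exponent. So $\Hcal_{n,r}(k)$ is stable under positive scaling. By \ref{FS} and \eqref{CLN}, it is enough to consider subvarieties $Z\subset\P^N_k$ with $L=\Ocal(1)|_Z$ and with metrics given by a finite set $\Ucal\subset\Fcal_k$. Each $h_I$ is then a fixed linear combination of the numbers $\langle\bu\rangle_Z/\deg Z$ with $\bu\in\Ucal^{n+1}$. These numbers do not change when $Z$ is replaced by a multiple, and a presented cycle is a multiple of a subvariety.

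Hence Theorem \ref{mixed char} gives $\Hcal_{n,r}(K)\subset\Hcal_{n,r}(F)$. Proposition \ref{char p} and \eqref{lift 1} give the opposite inclusion. This proves \textit{(i)}.

Let $a$ be a smooth Lagerberg form on tropical projective space. Then $\trop^*a$ is a smooth form over either field \cite[\S 2.3]{BGJK}. It is locally written in terms of absolute values of monomials, which are preserved by $\pi$. So $\pi^*\trop^*a=\trop^*a$. By Theorem \ref{thm B}, each generator of one of the two cones in \textit{(ii)} lies in the other.
\end{proof}

\begin{ex}\label{Fano}
Let $p=2$ and let $Z'\subset\P^6_F$ be the plane embedded by the seven non-zero linear forms over $\mathbb F_2$. Its tropicalization is the Bergman fan of the Fano matroid. Suppose that this fan were the support of the tropicalization of a subvariety $Z\subset\P^6_K$. Tropicalization preserves the dimensions of coordinate projections, so the coordinates on the cone over $Z$ would have the Fano matroid as their algebraic matroid. In characteristic zero, their differentials would represent it linearly, which is impossible. By Theorem \ref{thm C}, the fan is nevertheless a weak limit of tropicalizations of effective $\Q$-cycles over $K$.
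\end{ex}

\end{document}
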